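\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{state}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mf}{\mathfrak}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Demazure characters as orthogonal polynomials]
{Level one Demazure characters as orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sanderson and Ion that nonsymmetric
Macdonald and Koornwinder polynomials specialize at $t=\infty$ to level one
affine Demazure characters. We check directly that the characters satisfy the
linear equations which define the polynomials. The argument is the same for
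all the root systems concerned and uses no Hecke algebra.
\end{abstract}
\maketitle

\section*{Introduction}

The nonsymmetric Macdonald polynomial $E_\la(q,t)$ attached to a weight $\la$
is determined by two conditions:
\begin{enumerate}
\item it is the sum of $e^\la$ and a combination of lower monomials;
\item its product with a certain kernel $K(q,t)$ contains none of these lower
monomials.
\end{enumerate}
At $t=\infty$ the kernel becomes
$$
K_\infty=\prod_{\al\in R_+}(1-e^\al),
$$
the product being over the positive real roots of an affine Kac--Moody algebra
$\mf g$. The weight $\la$ also labels a Demazure module $D_\la$ in a level one
representation of $\mf g$, generated by an extremal vector of weight
$\La_0+\la+k_\la\de$. The following result is due to Y.~Sanderson \cite{San} in
type $A_n^{(1)}$ and to B.~Ion \cite[Theorem 1]{Ion} in general. In type
$A_{2n}^{(2)}$ it refers to the nonsymmetric Koornwinder polynomials with
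$u=(t_0,1)$.

\begin{state}\label{main}
Assume that the affine simple root is short, that is, $\mf g$ is twisted or
simply laced. Then for every weight $\la$ the limit $E_\la(q,\infty)$ exists and
$$
E_\la(q,\infty)=q^{k_\la}\chi(D_\la).
$$
\end{state}

In the notation of \cite{Ion}, $D_\la=E_{w_\la}(\tilde\la)$ and
$k_\la=(\La_0,w_\la\langle\tilde\la\rangle)$. The proof given there derives a
recursion for $E_\la(q,t)$ from the intertwiners of the double affine Hecke
algebra, controls the powers of $t$ in it through the spectrum of the Cherednik
operators, and recognizes its limit as the Demazure recursion. Type
$A_{2n}^{(2)}$ requires a second algebra and a second recursion, due to S.~Sahi
\cite{S1,S2}. In type $A$ there is also a proof by S.~Assaf and N.~Gonz\'alez
\cite{AG}, who build an affine crystal on a combinatorial model for the
polynomials.

We start from the characters instead, and need no recursion for the
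polynomials. Conditions (1) and (2) form a finite linear system which remains
nonsingular at $t=\infty$, so it is enough to see that the character solves it.
This is the content of the next statement, in which the weights carry the
Bruhat order.

\begin{state}\label{supports}
Under the same assumption, for every weight $\la$:
\begin{enumerate}
\item[(a)] $q^{k_\la}\chi(D_\la)-e^\la$ involves only monomials $e^\mu$ with
$\mu<\la$;
\item[(b)] $K_\infty\,\chi(D_\la)$ involves only monomials $e^\mu$ with
$\mu\geq\la$.
\end{enumerate}
\end{state}

Part (a) is well known. Part (b) is the heart of the matter, and it follows by
looking at a minimal term in the two identities (\ref{two}) below. Besides the
definition of the polynomials and textbook material, the only result we quote
is the Demazure character formula, which \cite{Ion} uses as well.

The closest antecedent of the method is the work of A.~Fu and A.~Lascoux
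\cite[Sections 6--7]{FL}. For the finite classical root systems they prove,
without double affine Hecke algebras, orthogonality relations for Demazure
characters from the self-adjointness of the Demazure operators with respect to
the Weyl denominator. The identities (\ref{two}) are a variant of their rank
one computation. Orthogonality of Demazure modules also has a homological form,
which goes back to W.~van der Kallen \cite{vdK}. It was developed for affine
algebras in \cite{FKM,CK,Chi,Kato}, where Theorem \ref{main} is taken as known.
Our contribution is the direct proof of (b) and its use to obtain
Theorem \ref{main}.

\section{Preliminaries}

\subsection{The affine Weyl group}
Our conventions for $\mf g$ are those of \cite[Chapter 6]{Kac}. We write $R$ for
the set of \emph{real} roots, $\al_0,\dots,\al_n$ for the simple roots, $W$ for
the Weyl group and $s_i$ for the simple reflections. A ring above a symbol
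refers to the finite-dimensional algebra $\mathring{\mf g}$ with simple roots
$\al_1,\dots,\al_n$, whose weight lattice is denoted by $P$. With respect to the
normalized invariant form, and with $\al^\vee=2\al/(\al,\al)$, the null root
satisfies
$$
\de=\sum_{i=0}^n a_i\al_i=\sum_{i=0}^n a_i^\vee\al_i^\vee,\qquad (\La_0,\de)=1 .
$$
The $a_i$ and $a_i^\vee$ are positive integers; $a_0=2$ in type $A_{2n}^{(2)}$
and $a_0=1$ otherwise. The lattice
$$
\widehat P=P\oplus\Z a_0^{-1}\de\oplus\Z\La_0
$$
contains $R$ and is stable under $W$. For $x\in\widehat P$ let $\bar x$ be its
component in $P$; the level of $x$ is $(x,\de)$. The action of $W$ on the
elements of level one, taken modulo $\de$, is an affine action on $P$:
$$
s_\al\cdot\mu=\mu-\pr{\mu}{\al}\bar\al,\qquad\text{where}\quad
\pr{\mu}{\al}:=(\La_0+\mu,\al^\vee)\in\Z .
$$

From now on $\al_0$ is short. We use this in the following form:
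\begin{equation}\label{short}
\text{if $\al\in R$ and $j\in\Z$, then $\al^\vee+j\de$ is a positive multiple
of a real root.}
\end{equation}
This is read off from the list of real roots \cite[Proposition 6.3]{Kac}.
Outside type $A_{2n}^{(2)}$ the set of coroots is $\mathring R^\vee+\Z\de$. In
type $A_{2n}^{(2)}$ it consists, in orthonormal coordinates, of
$\pm\varepsilon_a\pm\varepsilon_b+j\de$ with $a\neq b$,
$\pm\varepsilon_a+j\de$ and $\pm2\varepsilon_a+(2j+1)\de$, for $j\in\Z$.

\subsection{The Bruhat order}
The orbit $W\cdot\la$ of a weight $\la\in P$ has exactly one element
$\tilde\la$ for which $\La_0+\tilde\la$ is dominant, and the stabilizer of
$\tilde\la$ is generated by simple reflections. Let $w_\la$ be the shortest
element of $W$ sending $\tilde\la$ to $\la$. We write $\mu\leq\la$ if
$\tilde\mu=\tilde\la$ and $w_\mu\leq w_\la$ in the Bruhat order of $W$. Only
finitely many weights lie below a given one.

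The map $w\mapsto w\cdot\tilde\la$ preserves the order
\cite[Proposition 2.5.1]{BB}. Hence two basic properties of the order on $W$
\cite[Propositions 4.4.6 and 2.2.7]{BB} pass to $P$:
\begin{enumerate}
\item[(B1)] If $\al\in R_+$ and $\pr{\mu}{\al}>0$, then $\mu<s_\al\cdot\mu$.
\item[(B2)] Let $s_i*\mu$ denote the larger of $\mu$ and $s_i\cdot\mu$. If
$\mu\leq\la$, then $s_i*\mu\leq s_i*\la$.
\end{enumerate}

The next lemma is known; for its second part see \cite[Lemma 5.5]{S2} and
\cite[Lemma 1.6]{Ion}. We include the proof.

\begin{Lm}\label{string}
Let $\mu\in P$ and $0\leq i\leq n$.
\begin{enumerate}
\item[(i)] The orbit $W\cdot\mu$ contains $\mu+\Z\bar\al_i$.
\item[(ii)] If $k$ is an integer and $0<k<\pr{\mu}{\al_i}$, then
$\mu-k\bar\al_i<\mu$.
\end{enumerate}
\end{Lm}
\begin{proof}
For $j\in\Z$ let $\beta_j$ be the real root which, by (\ref{short}), is a
positive multiple of $j\de-\al_i^\vee$. For any $\nu\in P$ the number
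$\pr{\nu}{\beta_j}$ has the sign of $j-\pr{\nu}{\al_i}$, and
$$
s_{\beta_j}\cdot\nu=\nu+(j-\pr{\nu}{\al_i})\,\bar\al_i .
$$
Letting $j$ vary gives (i). For (ii) take $\nu=\mu-k\bar\al_i$ and
$j=\pr{\mu}{\al_i}-k$. Since $j\geq1$ and $\de=\sum a_l^\vee\al_l^\vee$, the root
$\beta_j$ is positive. Since $j-\pr{\nu}{\al_i}=k>0$, (B1) gives
$\nu<s_{\beta_j}\cdot\nu=\mu$.
\end{proof}

\subsection{Demazure characters}
We work with formal sums $F=\sum_{x\in\widehat P}c_xe^x$, possibly infinite.
They can be multiplied by finite sums, and $W$ acts on them by $we^x=e^{w(x)}$,
compatibly with such products. Put
$$
q=e^{-\de},\qquad z=q^{-1/a_0}.
$$
If all the terms of $F$ have the same level $l$, we collect them as
$F=e^{l\La_0}\sum_{\mu\in P}F_\mu e^\mu$, where the $F_\mu$ are series in
$z^{\pm1}$, and we set
$$
\supp F=\{\mu\in P\mid F_\mu\neq0\}=\{\bar x\mid c_x\neq0\}.
$$

Define $k_\la$ by $w_\la(\La_0+\tilde\la)=\La_0+\la+k_\la\de$, and call this
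element $\widehat\la$. It is a weight of multiplicity one in the irreducible
$\mf g$-module of highest weight $\La_0+\tilde\la$. The Demazure module $D_\la$
is generated by the corresponding weight space under the Borel subalgebra
$\mf b$. Let $f_\la=\sum_x\dim(D_\la)_x\,e^x$ be its formal character, and let
$\chi(D_\la)=e^{-\La_0}f_\la$. The Demazure operators act on finite sums by
$$
\Delta_if=\frac{f-e^{-\al_i}s_if}{1-e^{-\al_i}}
=\frac{s_if-e^{\al_i}f}{1-e^{\al_i}} .
$$

\begin{Thm}[{Demazure character formula, \cite[Theorem 3.4]{Kum}, \cite{Mat}}]
If $w_\la=s_{i_1}\cdots s_{i_p}$ is a reduced expression, then
$f_\la=\Delta_{i_1}\cdots\Delta_{i_p}e^{\La_0+\tilde\la}$.
\end{Thm}

Suppose that $p>0$, and put $i=i_1$ and $\kappa=s_i\cdot\la$. The minimality of
$w_\la$ forces $w_\kappa=s_{i_2}\cdots s_{i_p}$. Therefore
\begin{equation}\label{step}
\kappa<\la=s_i*\kappa,\qquad \widehat\la=s_i(\widehat\kappa),\qquad
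f_\la=\Delta_if_\kappa .
\end{equation}

\section{Nonsymmetric Macdonald polynomials}

\subsection{The defining equations}
Let $t_\al$, $\al\in R$, be indeterminates depending only on the length of
$\al$, and put
\begin{equation}\label{kernel}
K(q,t)=\prod_{\al\in R_+}\frac{1-e^\al}{1-t_\al^{-1}e^\al},
\end{equation}
each factor being expanded in powers of $e^\al$. Assume for the moment that
$\mf g$ is not of type $A_{2n}^{(2)}$. Up to a nonzero normalizing constant,
Cherednik's scalar product of a polynomial $E$ with $e^\mu$ is the coefficient
$(KE)_\mu$, where $K=K(q,t)$. Thus $E_\la(q,t)$ is by definition the solution of
\begin{equation}\label{system}
E=e^\la+\sum_{\nu\prec\la}b_\nu e^\nu,\qquad
(KE)_\mu=0\quad\text{for all }\mu\prec\la ,
\end{equation}
and its coefficients are rational functions of $z$ and the $t_\al^{1/2}$. See
\cite{Che}, \cite[Section 2.2]{Ion}, or \cite[Sections 5.1--5.2]{Mac}, where the
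parameters are the inverses of ours. In \cite{Ion} the order $\prec$ is the
Bruhat order, while other sources use refinements of it. We allow any partial
order refining the Bruhat order in which every weight has finitely many
predecessors.

To vary the parameters, let $B$ be a Noetherian domain. By a \emph{kernel over
$B$} we mean a product $K=\prod_{\al\in R_+}\phi_\al$, where $\phi_\al$ is a
power series over $B$ with constant term $1$ in $e^\al$, or in $e^{\al/2}$ if
$\al/2\in\widehat P$. Only finitely many terms of the product contribute to any
one $e^x$, and $K_\mu\in B[[z]]$ for every $\mu\in P$.

\begin{Lm}\label{linear}
Let $K$ be a kernel over $B$.
\begin{enumerate}
\item[(i)] The system (\ref{system}) has a unique solution over the fraction
field of $B[[z]]$, and its coefficients $b_\nu$ lie in $B[[z]]$.
\item[(ii)] Suppose that the $b_\nu$ are quotients of elements of $B[z]$. Then
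they can be written with denominators in $1+zB[z]$. Consequently any
homomorphism $\varphi:B\to B'$ of Noetherian domains can be applied to these
fractions, and it yields the solution for the kernel $\varphi(K)$.
\end{enumerate}
\end{Lm}
\begin{proof}
The equations are $\sum_{\nu\prec\la}K_{\mu-\nu}b_\nu=-K_{\mu-\la}$ for
$\mu\prec\la$. Modulo $z$ only the factors with $\al\in\mathring R_+$ remain in
$K$. So $K_0\equiv1$, and for $\gamma\neq0$ we have $K_\gamma\equiv0$ unless
$\gamma$ has positive height. If the weights are listed by height, the matrix
$(K_{\mu-\nu})$ is therefore unitriangular modulo $z$. Its determinant is a
unit of $B[[z]]$, which proves (i).

Let $b_\nu=g/h$ with $g,h\in B[z]$. Truncating the series $b_\nu$ shows that the
class of $g$ in $B[z]/(h)$ is divisible by every power of $z$. By Krull's
intersection theorem \cite[Theorem 10.17]{AM} this class is annihilated by some
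$d\in1+zB[z]$, which means that $db_\nu\in B[z]$. Since $\varphi(d)\neq0$, the
fraction $\varphi(db_\nu)/\varphi(d)$ is defined, and its expansion is obtained
by applying $\varphi$ to the series $b_\nu$ term by term. It remains to apply
$\varphi$ to the equations.
\end{proof}

\subsection{The limit $t\to\infty$}
The product (\ref{kernel}) is a kernel over the polynomial ring
$B=\Q[t_\al^{-1/2}]$, and the homomorphism $t_\al^{-1/2}\mapsto0$ turns it into
$K_\infty$. Lemma \ref{linear} gives at once the following.

\begin{Prop}\label{limit}
The limit $E_\la(q,\infty)$ exists, and it is the only solution of
(\ref{system}) over $\Q((z))$ for $K=K_\infty$.
\end{Prop}

\section{Nonsymmetric Koornwinder polynomials}

Let $\mf g$ be of type $A_{2n}^{(2)}$, and write $t_i=t_{\al_i}$. Sahi's
polynomials $E_\la(q,t,u)$ \cite{S1} depend on two further parameters
$u=(u_0,u_n)$, and their coefficients are rational in $z$ and in the square
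roots of the $t_i$ and $u_i$. They too are given by (\ref{system}); see
\cite{S2} and \cite[Sections 5.1--5.2]{Mac} for this standard description and
its agreement with the one by eigenfunctions. Their kernel is (\ref{kernel})
with the factor of each short root $\al$ replaced by $\phi(e^\al;t_0,u_0)$ and
the factor of each long root $\al$ by $\phi(e^{\al/2};t_n,u_n)$, where
$$
\phi(y;t,u)=\frac{1-y^2}{(1-t^{-1/2}u^{-1/2}y)(1+t^{-1/2}u^{1/2}y)} .
$$
This is a kernel over $\Q[t_i^{\pm1/2},u_0^{\pm1/2},u_n^{\pm1/2}]$.

As in \cite[Section 3.2]{Ion}, we first set $u=(t_0,1)$. Because
$$
\phi(y;t,t)=\frac{1-y}{1-t^{-1}y},\qquad
\phi(y;t,1)=\frac{1-y^2}{1-t^{-1}y^2},
$$
the kernel becomes exactly (\ref{kernel}). By Lemma \ref{linear}, the polynomial
$E_\la(q,t):=E_\la(q,t,(t_0,1))$ is defined, has rational coefficients, and
solves (\ref{system}) for $K(q,t)$. Hence Proposition \ref{limit} holds in this
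type also.

\section{The identification with Demazure characters}

\subsection{Proof of Theorem \ref{supports}}
The main step is that a Demazure operator raises a lower bound for the support
of $K_\infty f$.

\begin{Prop}\label{key}
Let $f$ be a finite sum of level one with integer coefficients, let
$\kappa\in P$, and let $0\leq i\leq n$. If every element of $\supp(K_\infty f)$
is $\geq\kappa$, then every element of $\supp(K_\infty\Delta_if)$ is
$\geq s_i*\kappa$.
\end{Prop}
\begin{proof}
Write $s=s_i$, $\al=\al_i$, $F=K_\infty f$ and
$G=K_\infty\Delta_if=\sum c_xe^x$. As $s$ permutes $R_+\setminus\{\al\}$, we have
$K_\infty=(1-e^\al)K'$ with $sK'=K'$. Thus $F=K'(1-e^\al)f$ and
$G=K'(sf-e^\al f)$, whence
\begin{equation}\label{two}
G=-e^\al\,sG,\qquad G+sG=F+sF .
\end{equation}

Every element of $\supp G$ lies above a minimal one, so it suffices to treat a
minimal $\mu\in\supp G$. Choose $x$ with $\bar x=\mu$ and $c_x\neq0$, and put
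$m=(x,\al^\vee)=\pr{\mu}{\al}$.

The first identity gives $c_{x-(m-1)\al}=-c_x$. For $m=1$ this contradicts
$c_x\neq0$. For $m\geq2$ it contradicts the minimality of $\mu$, by
Lemma \ref{string}(ii). Hence $m\leq0$, and $\mu=s*\mu$ by (B1).

The coefficient of $e^x$ in $G+sG$ is $c_x+c_{s(x)}$. It equals $2c_x$ if $m=0$.
It equals $c_x$ if $m<0$, since then $s\cdot\mu<\mu$. In either case it is
nonzero, so by the second identity $\supp F$ contains some
$\nu\in\{\mu,s\cdot\mu\}$. Then $\nu\geq\kappa$, and
$\mu=s*\nu\geq s*\kappa$ by (B2).
\end{proof}

We now prove Theorem \ref{supports} by induction on the length of $w_\la$.
Part (a) says that the support of $f_\la-e^{\widehat\la}$ lies strictly below
$\la$, and part (b) that all elements of $\supp(K_\infty f_\la)$ are $\geq\la$.

If $\la=\tilde\la$, then $f_\la=e^{\widehat\la}$ and (a) is trivial. The support
of $K_\infty f_\la$ lies in $\la+\sum_{i=0}^n\Z\bar\al_i$. By
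Lemma \ref{string}(i) this set is contained in $W\cdot\la$, whose least element
is $\la$. This gives (b).

Otherwise take $i$ and $\kappa$ as in (\ref{step}). Part (b) for $\la$ follows
from part (b) for $\kappa$ by Proposition \ref{key}. For (a), let $x$ have level
one and let $m=(x,\al_i^\vee)$. Then
$$
\Delta_ie^x=\sum_{0\leq k\leq m}e^{x-k\al_i}\quad(m\geq0),\qquad
\Delta_ie^x=-\sum_{0<k<-m}e^{s_i(x)-k\al_i}\quad(m<0).
$$
By Lemma \ref{string}(ii), all elements of $\supp\Delta_ie^x$ are
$\leq s_i*\bar x$. If $\bar x<\kappa$, then $s_i*\bar x\leq\la$ by (B2), and the
inequality is strict because $\bar x$ is neither $\kappa$ nor $\la$. The one
remaining term of $f_\kappa$ is $e^{\widehat\kappa}$. For it $m>0$, the summand
with $k=m$ is $e^{\widehat\la}$, and the other summands have weights
$\leq\kappa<\la$. This proves (a). \qed

\subsection{Proof of Theorem \ref{main}}
Let $E=q^{k_\la}\chi(D_\la)$. By Theorem \ref{supports}(a), $E$ has the form
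required in (\ref{system}). If $\mu\prec\la$, then $\mu\geq\la$ is impossible,
so $(K_\infty E)_\mu=0$ by Theorem \ref{supports}(b). Hence
$E=E_\la(q,\infty)$ by Proposition \ref{limit}. \qed

\subsection{Consequences}
We recall how Ion's two applications \cite[Theorems 2 and 3]{Ion} follow. Let
$v$ be the extremal vector generating $D_\la$. By Theorem \ref{main},
$E_\la(q,\infty)$ is the character of $U(\mf b)v$, graded by nonnegative powers
of $z$ with $v$ in degree zero.

If $\la$ is antidominant, the negative root vectors of $\mathring{\mf g}$
annihilate $v$, so each graded piece is a $\mathring{\mf g}$-module. Then
$E_\la(q,\infty)$ is $\mathring W$-invariant, hence is the polynomial
$P_\la(q,\infty)$ of \cite{Ion}, and its coefficients in the basis of Weyl
characters lie in $\Z_{\geq0}[z]$.

For any $\la$, the piece of degree zero is $U(\mathring{\mf b})v$, and $v$ is an
extremal vector of the irreducible module $U(\mathring{\mf g})v$. Thus
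$E_\la(\infty,\infty)$ is the character of the Demazure module of
$\mathring{\mf g}$ with extremal weight $\la$.

\end{document}
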